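# Comment on the doping dependence of the magnetic susceptibility of the two-dimensional Hubbard model: a proof for the infinite lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The spin susceptibility of La$_2$CuO$_4$ grows when holes are added. Moreo, and then Chen and Tremblay, found the same trend in simulations of the nearest-neighbor Hubbard model on a $4\times4$ lattice, but could not settle the infinite-size limit. We prove that the trend holds on the infinite square lattice, at large but finite $U/t$ and over a nonzero interval of doping. As $U/t\to\infty$ there is a single onset temperature $T_*$, with $0.44\,t<T_*<0.53\,t$. Well below it, the susceptibility gained per hole is of order $t/T^2$, and is not exponentially large in $1/T$. The increase survives when the exchange energy is negligible compared with $T$, so it does not require antiferromagnetic correlations at half-filling.

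P.A.C.S. Numbers: 75.30.Cr, 71.10.Fd, 75.10.Lp, 74.72.-h

---

Removing electrons from a Mott insulator removes magnetic moments. Yet the uniform spin susceptibility $\chi$ of Sr-doped La$_2$CuO$_4$ rises with the hole concentration $\delta$.$^{1}$ Free electrons with nearest-neighbor hopping do the opposite, so the sign of $\partial\chi/\partial\delta$ is a simple test of correlation effects in the one-band Hubbard model.

Moreo$^{2}$ found a rise on a $4\times4$ lattice at $U=10t$, $T=t/4$. Chen and Tremblay$^{3}$ found it at $U=4t$, $T=t/6$. They attributed it to strong antiferromagnetic correlations at half-filling, and left the infinite lattice open. Later support has come from larger simulations$^{4}$ and, in the thermodynamic limit, from the approximate two-particle self-consistent calculations of Vilk and Tremblay.$^{5}$ At strong coupling, truncated series show that mobile holes enhance ferromagnetic correlations.$^{6}$

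Exact results are more limited. Aizenman and Lieb$^{7}$ proved that with one hole and $U=\infty$ the remaining spins respond at least as strongly as free spins. This does not decide whether the enhancement outweighs the lost moment. Singh and Oitmaa$^{8}$ summed a class of graphs at $U=\infty$, to first order in the doping, and concluded that the excess susceptibility diverges exponentially in $1/T$. We know of no earlier proof that $\chi$ increases with doping on the infinite lattice at any finite $U$.

We give such a proof here. Take a periodic $L\times L$ lattice with $L$ even and $N=L^2$ sites. Let $e_i$ and $d_i$ project on the empty and doubly occupied states of site $i$. Up to a constant, the particle-hole symmetric Hubbard Hamiltonian is

$$H=-t\sum_{\langle ij\rangle}\tau_{ij}+\frac U2\sum_i(e_i+d_i),\qquad \tau_{ij}=\sum_\sigma\left(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\right).$$

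Put $Q=\sum_i(e_i-d_i)$ and $M=\sum_i(n_{i\uparrow}-n_{i\downarrow})$. With $k_B=1$ and $\mu$ measured from half-filling, write

$$x=\frac tT,\qquad b=\frac U{2T},\qquad y=-\frac\mu T,\qquad f_L(y,\theta)=\frac1N\ln{\rm Tr}\,e^{-H/T+yQ+\theta M}.$$

Then $\delta=\lim_L\partial_yf_L$ and $T\chi=\lim_L\partial_\theta^2f_L$, at $\theta=0$. The limit $L\to\infty$ is taken at fixed $U$, $T$ and $\mu$. The letters $C$ and $c$ denote positive absolute constants whose values may change.

**Theorem.** *There is a temperature $T_*$, with $0.44\,t<T_*<0.53\,t$, that has the following properties.*

*(a) For each $T_1<T_*$ there is a $K$ such that, if $T\le T_1$ and $U/t\ge K(t/T)^4$, then $\chi$ is a strictly increasing function of $|\delta|$ for $|\delta|\le e^{-Kt/T}$.*

*(b) For each $T_2>T_*$ there is a $K$ such that, if $T_2\le T\le t$ and $U/t\ge K(t/T)^4$, then $\chi$ is a strictly decreasing function of $|\delta|$ in the same range.*

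The slope is governed by one function of $x$. A hole that follows a closed walk $\gamma$ of $n(\gamma)$ steps from the origin of $\mathbb Z^2$ induces a permutation $\pi$ of the spins. In terms of its cycle lengths $\ell$, let $|\pi|=\sum(\ell-1)$ and $q(\pi)=\sum\ell(\ell-1)$. Define

$$W(x)=\sum_\gamma\frac{x^{n(\gamma)}}{n(\gamma)!}\,2^{-|\pi|},\qquad A(x)=\frac1{W(x)}\sum_\gamma\frac{x^{n(\gamma)}}{n(\gamma)!}\,2^{-|\pi|}q(\pi).\tag{1}$$

**Proposition 1.** *(i) There is an $x_*$, with $1.9<x_*<2.25$, such that $A(x)<1$ for $0<x<x_*$ and $A(x)>1$ for $x>x_*$. (ii) For $x\ge1$ we have $cx\le A(x)\le Cx$.*

**Proposition 2.** *For each $\varepsilon>0$ there is a $K$ such that the following holds if $x\ge1$ and $U/t\ge Kx^4$. The limits $\delta$ and $\chi$ exist on an interval of $y$ on which $\delta$ is strictly increasing and takes all values $|\delta|\le e^{-Kx}$. On this interval,*

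$$T\frac{\partial\chi}{\partial\delta}=\left[A(x)-1+r\right]\tanh y,\qquad |r|\le\varepsilon x.\tag{2}$$

The term $-1$ is the moment removed with the electron, and $A$ is the gain from the motion of the hole. The Theorem follows with $T_*=t/x_*$. Indeed, by Proposition 1 and continuity, $|A(x)-1|/x$ has a positive lower bound in either temperature range, and we choose $\varepsilon$ below that bound.

Both proofs use the Aizenman–Lieb representation$^{7}$ of one hole at $U=\infty$. Let $u_v$ be the unitary operator that exchanges the hole with its neighbor in direction $v$. On a bipartite lattice, the phases of the basis states can be chosen so that the hopping energy is $-t\sum_vu_v$. Expanding the exponential gives a sum over closed walks. A spin configuration contributes to the trace exactly when it is constant on each of the $N-1-|\pi|$ cycles of $\pi$. Hence, with a subscript for the value of $Q$,

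$$Z_0^\infty=2^N,\quad Z_1^\infty=e^{-b}N2^{N-1}W_L,\quad \langle M^2\rangle_0^\infty=N,\quad \langle M^2\rangle_1^\infty=N-1+A_L.\tag{3}$$

Here $W_L$ and $A_L$ are given by (1) with walks on the torus. If positions are measured from the hole, $\langle\sigma_i^z\sigma_j^z\rangle$ is the probability that $i$ and $j$ lie in the same cycle. Thus

$$\langle\sigma_i^z\sigma_j^z\rangle\ge0,\qquad A_L=\sum_{i\ne j}\langle\sigma_i^z\sigma_j^z\rangle.\tag{4}$$

Walks of fewer than $L$ steps do not feel the boundary conditions, and $q\le n^2$. Therefore, for $L\ge100x$,

$$|W_L-W|+|W_LA_L-WA|\le2\sum_{n\ge L}(1+n^2)\frac{(4x)^n}{n!}\le Ce^{-L}.\tag{5}$$

*Proof of Proposition 1(i).* Write

$$F(x)=W(x)\,[A(x)-1]=\sum_{n\ {\rm even}}c_n\frac{x^n}{n!}.$$

The coefficient $c_n$ is the sum of $g(\pi)=2^{-|\pi|}[q(\pi)-1]$ over the $G_n=\binom n{n/2}^2$ closed walks of length $n$. We have $g=-1$ for the identity, $g=5/4$ for a 3-cycle, and $g=19/16$ for a 5-cycle. Every $\pi$ that occurs is even, and $q\le|\pi|(|\pi|+1)$. So $0<g\le5/4$ unless $\pi$ is the identity.

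Regard a walk as a word in the four steps. Deleting a step followed by its reverse leaves $\pi$ unchanged, and rotating the word preserves the cycle lengths. This gives three useful classes of walks.

The $R_n$ walks that reduce to the empty word give the identity. They are the self-retracing walks, counted by$^{9}$

$$\sum_nR_nz^n=\frac{3}{1+2\sqrt{1-12z^2}}.$$

The $P_n$ walks that reduce to one of the 8 words circling a plaquette give 3-cycles. The $S_n$ walks that reduce to one of the 24 words circling a $1\times2$ rectangle give 5-cycles. The non-commutative cycle lemma$^{10}$ gives

$$P_{2m}=8\cdot3^{m-2}\binom{2m}{m-2},\qquad S_{2m}=24\cdot3^{m-3}\binom{2m}{m-3}.$$

| $n$ | 0 | 2 | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|---|
| $G_n$ | 1 | 4 | 36 | 400 | 4900 | 63504 | 853776 |
| $R_n$ | 1 | 4 | 28 | 232 | 2092 | 19864 | 195352 |
| $P_n$ | 0 | 0 | 8 | 144 | 2016 | 25920 | 320760 |
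| $S_n$ | 0 | 0 | 0 | 24 | 576 | 9720 | 142560 |

For $n\le6$ these classes contain all closed walks, so

$$c_0=-1,\qquad c_2=-4,\qquad c_4=-18,\qquad c_6=-47/2.$$

For every $n$, the bounds $-1\le g\le5/4$ give

$$\tfrac94P_n+\tfrac{35}{16}S_n-G_n\le c_n\le\tfrac54G_n-\tfrac94R_n.$$

In particular,

$$896\le c_8\le1418,\qquad 16078\le c_{10}\le34686,\qquad c_{12}\ge179784.\tag{6}$$

We next show that all later coefficients are positive. Group the steps of a walk in consecutive pairs $(1,2),(3,4),\dots$, and call a pair *bent* if its two steps are perpendicular. Interchanging the steps of the first bent pair is an involution on the closed walks that have such a pair. The two routes differ by one circuit of a plaquette, so the involution multiplies $\pi$ by a 3-cycle. It therefore matches each walk that has $g=-1$ and a bent pair with a distinct walk that has $g=5/4$.

Let $E_n$ be the number of closed walks with no bent pair. The identity walks outnumber the 3-cycle walks by at most $E_n$, and there are at least $P_n$ of the latter. Hence

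$$c_n\ge\tfrac14P_n-E_n.$$

Now $E_{2m}$ is the Brillouin-zone average of $(4+2\cos k_1+2\cos k_2)^m$. This gives $E_{10}=4304$ and $E_{n+2}\le8E_n$. On the other hand, $P_{10}/4=6480$ and

$$\frac{P_{2m+2}}{P_{2m}}=\frac{3(2m+2)(2m+1)}{(m-1)(m+3)}>8.$$

Thus $c_n<0$ for $n\le6$ and $c_n>0$ for $n\ge8$. Every term of $F(x)/x^7$ is then strictly increasing, so $F$ has at most one positive zero.

At $x=2.25$, the negative terms of $F$ total less than $34.6$ in magnitude. By (6), the terms $n=8,10,12$ exceed $14.5$, $14.7$ and $6.3$. So $F(2.25)>0$.

At $x=1.9$, the negative terms total more than $19.5$ in magnitude, while the terms $n=8,10$ are below $5.98$ and $5.87$. For $n\ge12$ we use $c_n\le\frac54G_n$ and $G_{n+2}<16G_n$. These terms are bounded by a geometric series with first term $4.94$ and ratio $0.32$, whose sum is below $7.3$. So $F(1.9)<0$. ∎

*Proof of Proposition 1(ii).* Keep only the walks inside a centered square of odd side $m$. They have $|\pi|\le m^2$. Retaining the top eigenvector of the hopping matrix of the square gives

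$$W\ge2^{-m^2}\frac4{(m+1)^2}\exp\left(4x\cos\frac{\pi}{m+1}\right).$$

With $m$ of order $x^{1/4}$, this becomes

$$\ln W\ge4x-C\sqrt x.\tag{7}$$

Without the factor $2^{-|\pi|}$, the sum defining $W$ is at most $e^{4x}$. With the weights in (1), the probability that $|\pi|\ge k$ is therefore at most $2^{-k}e^{C\sqrt x}$. Since $q\le|\pi|(|\pi|+1)$, we obtain $A\le Cx$.

For the lower bound, work with one hole on a torus so large that (7) holds for $W_L$. The function $\ln W_L$ is convex in $x$ and vanishes at $x=0$. By lattice symmetry,

$${\rm Re}\langle u_v\rangle=\tfrac14(\ln W_L)'\ge\frac{\ln W_L}{4x}\ge1-\frac C{\sqrt x}.$$

The seminorm $\|O\|=\langle O^\dagger O\rangle^{1/2}$ is unchanged when $O$ is multiplied on the left by a unitary. For a unitary $V$ we have $\|1-V\|^2=2-2\,{\rm Re}\langle V\rangle$. If $V$ is a product of $n$ operators $u_v$, the triangle inequality therefore gives

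$$1-{\rm Re}\langle V\rangle\le Cn^2/\sqrt x.\tag{8}$$

Mark two spins $i$ and $j$ within distance $\rho$ of the hole. Once the hole is next to a marked spin, it can reach any other unmarked neighbor of that spin in a bounded number of steps, without moving either marked spin. It can then advance that spin by one site. So a path of at most $C\rho$ steps brings both marked spins and the hole onto one plaquette. Follow this path, circle the plaquette, and retrace the path. The resulting operator $V$ is a 3-cycle $(i\,j\,k)$ of spins. By (8), ${\rm Re}\langle V\rangle\ge7/8$ if $\rho\le cx^{1/4}$.

Let $\Pi_{ij}=(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)/2$ be the exchange operator. Three spins $\frac12$ cannot be antisymmetrized, so

$$V+V^{-1}=\Pi_{ij}+\Pi_{jk}+\Pi_{ik}-1\le\Pi_{ij}+1.$$

Hence $\langle\Pi_{ij}\rangle\ge3/4$, and spin isotropy gives $\langle\sigma_i^z\sigma_j^z\rangle\ge1/6$. For large $x$ there are at least $cx$ such pairs. All other terms in (4) are nonnegative, so $A_L\ge cx$. Now let $L\to\infty$. The remaining bounded range of $x$ is covered by the continuity and positivity of $A$. ∎

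*Proof of Proposition 2.* Below, $o(1)$ denotes a quantity that tends to zero as $K\to\infty$, uniformly for $x\ge1$ and $U/t\ge Kx^4$. Note that $b\ge Kx^5/2$.

Split $\tau_{ij}=\tau^0_{ij}+\tau^+_{ij}+\tau^-_{ij}$ according to the change in $D=\sum_id_i$. The part $\tau^0_{ij}$ has norm 1 and acts only when the bond holds one or three electrons. The part $\tau^+_{ij}$ has norm 2, and $d_i+d_j=1$ on its range. With the Cauchy–Schwarz inequality, this gives for real $a$

$$\pm\tau^0_{ij}\le e_i+e_j+d_i+d_j,\qquad a(\tau^+_{ij}+\tau^-_{ij})\le\frac U{16}(d_i+d_j)+\frac{64a^2}U.\tag{9}$$

We also use the monotonicity of ${\rm Tr}\,e^X$ for Hermitian $X$, and the general bound

$$|{\rm Tr}\,e^X|\le{\rm Tr}\,e^{(X+X^\dagger)/2}.\tag{10}$$

To obtain (10), apply Peierls' inequality in an orthonormal basis in which $X$ is triangular.

*Step 1: the infinite-size limit.* Analyticity at small $t^2/UT$ is due to Ueltschi.$^{11}$ We need uniform bounds for complex $y$ and $\theta$, and derive them directly. Put $s=10^4$ and $y_0=b-5sx$, and let $|{\rm Re}\,y|\le y_0$ and $|\theta|\le\frac12$. The atomic partition function $\zeta=2\cosh\theta+2e^{-b}\cosh y$ then has real part greater than $1.7$.

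Give each bond its own hopping amplitude. Let $\Delta_{ij}$ take the difference between the values at amplitudes $t$ and $0$. By inclusion-exclusion,

$$e^{Nf_L}=\zeta^N\sum_{\{B\}}\prod_Bw(B),\qquad w(B)=\zeta^{-\nu(B)}\Big(\prod_{\langle ij\rangle\in B}\Delta_{ij}\Big)Z_B.$$

The sum runs over collections of connected bond sets with no common sites. Here $\nu(B)\le2|B|$ is the number of sites of $B$, and $Z_B$ is the partition function of the graph $B$.

Let the amplitudes be complex, with modulus at most $st$. By particle-hole symmetry we may take ${\rm Re}\,y\ge0$. For large $K$, (9) and (10) give

$$|Z_B|\le\left(2\cosh\tfrac12+e^{-b+y_0+4sx}+e^{-b/2+4sx}\right)^{\nu(B)}e^{64s^2xt|B|/U}\le2.3^{\nu(B)}\,2^{|B|}.$$

By Cauchy's formula, each $\Delta_{ij}$ contributes a factor of at most $1/(s-1)$. Hence $|w(B)|\le[8/(s-1)]^{|B|}$. At most $16^n$ connected sets of $n$ bonds contain a given site, since each can be traced by a walk of $2n$ steps. It follows that

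$$\sum_{B\ni i}|w(B)|\,e^{\nu(B)+|B|}\le\sum_{n\ge1}\left(\frac{128e^3}{s-1}\right)^n<1.$$

The Kotecký–Preiss theorem$^{12}$ now applies. Clusters with fewer than $L$ bonds are the same on the torus and on $\mathbb Z^2$. So $f_L$ is analytic and has a limit $f$, with

$$|f_L|\le C,\qquad|f_L-f|\le Ce^{-L}.\tag{11}$$

The function $f$ is even and $2\pi i$-periodic in $y$. Its Fourier series gives

$$\delta=2\sum_{m\ge1}m\,\alpha_m\sinh my,\qquad T\chi=\kappa_0+2\sum_{m\ge1}\kappa_m\cosh my.\tag{12}$$

By (11) and Cauchy's estimates, $|\alpha_m|+|\kappa_m|\le Ce^{-my_0}$. The coefficients for finite $L$ obey the same bound, and differ from these by at most $Ce^{-L-my_0}$.

*Step 2: the first harmonic.* We can now evaluate $\alpha_1$ and $\kappa_1$ on an auxiliary finite torus. Let $L$ be the smallest even integer exceeding $K^{1/8}x$.

At $y'=y_0-\ln N$, the coefficient bounds give $f_L(y',0)-f_L(0,0)\le C/N$. Thus $\langle e^{y'Q}\rangle\le C$ in the ensemble $y=\theta=0$. In that ensemble, the probability that $|Q|\ge m$ is at most $C(Ne^{-y_0})^m$. At the same point,

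$$N\partial_y^2f_L=\langle Q^2\rangle,\qquad N\partial_y^2\partial_\theta^2f_L=\langle Q^2M^2\rangle-\langle Q^2\rangle\langle M^2\rangle.$$

On the left, keep the first harmonic. On the right, keep the sectors $Q=0,\pm1$, to first order in the ratio $Z_1/Z_0$ of canonical partition functions. Since $|Q|,|M|\le N$, we obtain

$$\alpha_1=\frac{Z_1}{NZ_0}+o(1)e^{-b},\qquad\kappa_1=\frac{Z_1}{NZ_0}\left(\langle M^2\rangle_1-\langle M^2\rangle_0\right)+o(1)e^{-b}.\tag{13}$$

Explicitly, both errors are at most $C(e^{-L-y_0}+N^5e^{-2y_0})$.

*Step 3: comparison with $U=\infty$.* Fix $Q\in\{0,1\}$ and $M$. Multiply every $\tau^\pm_{ij}$ by $\lambda$, and call the partition function of the sector $Z_{QM}(\lambda)$. It is entire, and conjugation by $(-1)^D$ shows that it is even. Put $\lambda_0^2=U/(xNt)$, which is large. For $|\lambda|\le\lambda_0$, (9) and (10) give

$$|Z_{QM}(\lambda)|\le C\tilde Z_{QM}.$$

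Here $\tilde Z_{QM}$ is the partition function at $\lambda=0$ with $UD/4$ subtracted from $H$. The Schwarz lemma in the variable $\lambda^2$ yields

$$|Z_{QM}(1)-Z_{QM}(0)|\le C\lambda_0^{-2}\tilde Z_{QM}.\tag{14}$$

At $\lambda=0$ the number $D$ is conserved, and the block $D=0$ is the model with $U=\infty$. Therefore $Z^\infty_{QM}\le Z_{QM}(0)\le\tilde Z_{QM}$. Counting states and using the first bound in (9),

$$\sum_M\left(\tilde Z_{QM}-Z^\infty_{QM}\right)\le\sum_{D\ge1}N^{2D+Q}\,2^{N-Q}\,e^{-(b-4x)Q-(3b/2-8x)D}\le e^{-b}Z_Q^\infty.\tag{15}$$

The last step holds for large $K$, by (3) and $W_L\ge1$.

Sum (14) over $M$, first with weight $1$ and then with weight $M^2\le N^2$, and use (15). By (3), (5) and Proposition 1(ii), $\langle M^2\rangle_Q^\infty\le CN$. We find $Z_Q=[1+o(1)]Z_Q^\infty$ and

$$\left|\langle M^2\rangle_Q-\langle M^2\rangle_Q^\infty\right|\le C\left(\frac{xN^2t}U+N^2e^{-b}\right)=o(1)\,x,$$

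because $N^2\le CK^{1/2}x^4$. Inserting (3) and (5) into (13) gives

$$\alpha_1=\tfrac12e^{-b}W\,[1+o(1)],\qquad\kappa_1=\tfrac12e^{-b}W\,[A-1+o(1)\,x].\tag{16}$$

*Step 4: nonzero doping.* Let $|y|\le y_1=b-Kx/4$. We use

$$|\sinh my|\le m\,e^{(m-1)|y|}|\sinh y|,\qquad\cosh my\le e^{(m-1)|y|}\cosh y.$$

Differentiating (12) then gives

$$\partial_y\delta=2\left[\alpha_1+O(e^{|y|-2y_0})\right]\cosh y,\qquad\partial_y(T\chi)=2\left[\kappa_1+O(e^{|y|-2y_0})\right]\sinh y.$$

The remainders are at most $Ce^{-b}e^{(10s-K/4)x}=o(1)e^{-b}$. By (16) and $W\ge1$, the first derivative is positive, and the ratio of the two is (2). Finally, $\delta(y_1)\ge\frac14e^{-Kx/4}\ge e^{-Kx}$. ∎

These results bear on the mechanism proposed in Ref. 3. Fix $T<T_*$ and let $U$ grow. The exchange $4t^2/U$ becomes negligible compared with $T$, and the half-filled system approaches a set of free spins. The doping interval of the Theorem does not shrink, however. At any fixed $\delta>0$ in that interval, $\tanh y\to1$ and the slope stays bounded away from zero. Strong antiferromagnetic correlations may well cause the rise at $U=4t$, but they are not necessary for it in general. Here it comes from the spins aligned by each moving hole, within a radius of order $(t/T)^{1/4}$. Proposition 1(ii) proves the scaling that the heuristic picture of a thermal ferromagnetic polaron$^{13}$ suggests.

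The exponential found in Ref. 8 can also be accounted for. That bound is written in terms of the atomic-limit hole density $\delta_0$. At $U=\infty$ and to first order, (3) shows that the actual density is $\delta=W\delta_0$, and that the excess over the Curie law is $\delta A/T=\delta_0WA/T$. The exponential growth lies entirely in $W$. Per actual hole, the excess is of order $t/T^2$.

The proof does not reach intermediate coupling. The constant $K$ that it produces is very large, and the doping interval is correspondingly small. It shows that half-filling is a strict local minimum of $\chi$, but does not locate the maximum. Low-temperature results on small lattices cannot fill this gap by themselves. For every $U>0$, the half-filled ground state of a finite even lattice is a singlet,$^{14}$ while every one-hole state has $M^2\ge1$. At fixed particle number and low enough $T$, the first hole therefore raises $\chi$ for reasons of parity alone. The Theorem is free of this effect, since the size is sent to infinity at fixed temperature. A proof for the infinite lattice at $U=4t$ remains open.
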